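# A short proof of almost critical local well-posedness for the 3D Klein–Gordon–Zakharov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pecher proved that the Klein–Gordon–Zakharov system on $\mathbb R^3$ with sound speed $0<c<1$ is locally well-posed for every $s>-\frac12$, which is the whole subcritical range. We give a short elementary proof. The theorem is deduced from one $L^1$ estimate for the product of three free waves, and that estimate follows from the positivity of the fundamental solution of the wave equation in three dimensions. The proof uses no Loomis–Whitney inequality, no Strichartz or bilinear restriction estimate, and no decomposition in frequency, modulation or angle.

## 1. Introduction

Fix $0<c<1$. The Klein–Gordon–Zakharov system for real functions $u,n$ on $\mathbb R\times\mathbb R^3$ is

$$
\partial_t^2u-\Delta u+u=-nu,\qquad \partial_t^2n-c^2\Delta n=\Delta|u|^2, \tag{1}
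$$

with data $(u,\partial_tu,n,\partial_tn)(0)\in H^{s+1}\times H^s\times H^s\times H^{s-1}$. The scaling-critical exponent is $s=-\frac12$.

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $D=-i\nabla$. In the variables $u_\pm=u\pm i\langle D\rangle^{-1}\partial_tu$ and $n_\pm=n\pm ic^{-1}\langle D\rangle^{-1}\partial_tn$, the system becomes

$$
\begin{aligned}
(i\partial_t\mp\langle D\rangle)u_\pm&=\pm\langle D\rangle^{-1}(nu),\\
(i\partial_t\mp c\langle D\rangle)n_\pm&=\mp c^{-1}\Delta\langle D\rangle^{-1}|u|^2\mp c\langle D\rangle^{-1}n,
\end{aligned} \tag{2}
$$

where $u=\frac12(u_++u_-)$ and $n=\frac12(n_++n_-)$. For $a\in\mathbb R$, let $X_a^{r,b}$ be the space with norm

$$
\|w\|_{X^{r,b}_a}=\big\|\langle\xi\rangle^r\langle\tau+a|\xi|\rangle^b\,\widetilde w(\tau,\xi)\big\|_{L^2(\mathbb R^4)},
$$

where $\widetilde w$ is the space-time Fourier transform. Let $X^{r,b}_a[0,T]$ be the space of restrictions to $[0,T]\times\mathbb R^3$.

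**Theorem 1** (Pecher [10, Theorem 1.1]). *Let $0<c<1$ and $s>-\frac12$. There is $b>\frac12$ with the following property. For all data $u_\pm(0)\in H^{s+1}(\mathbb R^3)$ and $n_\pm(0)\in H^s(\mathbb R^3)$ there is $T>0$, depending only on $c$, $s$ and the norms of the data, such that (2) has a unique solution with*

$$
u_\pm\in X^{s+1,b}_{\pm1}[0,T],\qquad n_\pm\in X^{s,b}_{\pm c}[0,T].
$$

*The solution is continuous in time with values in the data space. It depends Lipschitz continuously on the data in bounded sets, and higher regularity persists.*

### Previous work

Ozawa, Tsutaya and Tsutsumi [9] used the difference of the two speeds to prove well-posedness in the energy space, where $s=0$. In two dimensions, Kinoshita [7] proved local well-posedness for $s>-\frac34$.

As far as I know, Theorem 1 is the best result for general data in three dimensions, and the proof in [10] is the only previous one. That proof follows Kinoshita [7] and the work on the Zakharov system by Bejenaru, Herr, Holmer and Tataru [2] and by Bejenaru and Herr [1]. It decomposes each interaction by sign, frequency, modulation and angle. The nonresonant pieces are treated with Selberg's bilinear estimates [12]. The resonant pieces are subdivided further and linearly transformed until the convolution estimate of [1] applies. That estimate is a form of the nonlinear Loomis–Whitney inequality [3, 4].

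For the Zakharov system, Hu, Tu and Zhou [6] have given a physical-space alternative to [1, 2], based on a div-curl lemma and directional Strichartz estimates. Our argument is different from theirs.

### What is new

The contribution of this paper is the following estimate, together with its proof and the deduction of Theorem 1 from it.

**Theorem 2.** *Let $0<c<1$ and $\sigma>\frac12$. For every choice of the three signs,*

$$
\big\|\,e^{\pm ict|D|}f\cdot e^{\pm it|D|}g\cdot e^{\pm it|D|}h\,\big\|_{L^1([0,1]\times\mathbb R^3)}\lesssim\|f\|_{L^2}\|g\|_{L^2}\|h\|_{H^\sigma}.
$$

There is no assumption on Fourier supports, so resonant and nonresonant interactions are treated together. The estimate fails for $\sigma<\frac12$, as one sees by taking $f=g=h=N^{3/2}\varphi(Nx)$ and letting $N\to\infty$. We make no claim at the endpoints $\sigma=\frac12$ and $s=-\frac12$.

To describe the idea, call the three waves $n,u,v$. A $TT^*$ argument removes $v$ and leaves $\int(W*|n|^2)|u|^2$, where $W$ is any majorant of the half-wave kernel. In three dimensions we can take for $W$ a smoothed fundamental solution of $\Box=\partial_t^2-\Delta$, because that solution is positive. The spectrum of $|n|^2$ lies in the region $|\tau|\le c|\xi|$, where $\Box$ is elliptic. Convolution with $W$ therefore gains slightly more than two derivatives, and this is enough to finish by Cauchy–Schwarz.

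Several of the devices are classical. The $TT^*$ method goes back to Tomas, Stein and Strichartz. The use of Cauchy–Schwarz on a resonance surface is as in Klainerman and Machedon [8]. Pairing two densities against a positive kernel is familiar from interaction Morawetz and bilinear virial estimates [11]. The passage from free waves to $X^{r,b}$ spaces is the usual transference principle [13, §2.6].

Section 2 proves Theorem 2, Section 3 deduces the bilinear estimates, and Section 4 runs the contraction argument. Apart from textbook facts about the Fourier transform and Sobolev spaces, the only result we quote is the linear estimate (15).

**Notation.** We write $z=(t,x)$ and $\Omega=[0,1]\times\mathbb R^3$. The Fourier transforms are $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\widetilde F(\tau,\xi)=\int e^{-i(t\tau+x\cdot\xi)}F\,dz$. Implicit constants depend only on $c$ and the exponents.

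## 2. Proof of Theorem 2

Write $2\sigma=1+\varepsilon$ with $\varepsilon>0$.

**Lemma 3** (a positive kernel). *There is an even function $W\in L^1(\mathbb R^4)$, $W\ge0$, such that*

$$
|\widetilde W(\tau,k)|\lesssim\langle k\rangle^{-2-\varepsilon}\qquad\text{whenever }|\tau|\le c|k|, \tag{3}
$$

*and such that every $F\in L^2(\mathbb R^4)$ supported in $\Omega$ satisfies*

$$
\Big\|\int e^{-it|D|}F(t)\,dt\Big\|_{H^{-\sigma}}^2\lesssim\iint W(z-z')\,|F(z)|\,|F(z')|\,dz\,dz'. \tag{4}
$$

*Proof.* For $\operatorname{Re}\zeta>0$, polar coordinates give

$$
\frac1{(2\pi)^3}\int_{\mathbb R^3} e^{ix\cdot\xi}\,\frac{e^{-\zeta|\xi|}}{|\xi|}\,d\xi
=\frac1{2\pi^2}\int_0^\infty\frac{\sin(r|x|)}{|x|}\,e^{-\zeta r}\,dr
=\frac1{2\pi^2(|x|^2+\zeta^2)}. \tag{5}
$$

Take $\zeta=\delta-it$ with $0<\delta\le1$, and put

$$
P_\delta(t,x)=\big||x|^2+\zeta^2\big|^2=\big(\delta^2+(t-|x|)^2\big)\big(\delta^2+(t+|x|)^2\big).
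$$

Let $K_\delta(t,\cdot)$ be the convolution kernel of $e^{-\delta|D|}e^{it|D|}$, and let $S_\delta(t,\cdot)$ be that of $e^{-\delta|D|}|D|^{-1}\sin(t|D|)$. Differentiating (5) in $\zeta$, and taking the imaginary part of (5), we find respectively

$$
|K_\delta(t,x)|=\frac{|\delta-it|}{\pi^2P_\delta(t,x)},\qquad S_\delta(t,x)=\frac{\delta t}{\pi^2P_\delta(t,x)}.
$$

In particular the function

$$
E_\delta(t,x)=\mathbf 1_{t>0}\,e^{-t}S_\delta(t,x)
$$

is nonnegative. Since $\int S_\delta(t,x)\,dx=t$, we have $\|E_\delta\|_{L^1}=1$.

The inequality $\delta^2+(y+\delta)^2\le3(\delta^2+y^2)$ gives $P_\delta(\delta+|t|,x)\le9P_\delta(t,x)$. As $|\delta-it|\le\delta+|t|$, it follows that

$$
|K_\delta(t,x)|\le 9e^2\,\delta^{-1}E_\delta(\delta+|t|,x)\qquad\text{for }|t|\le1. \tag{6}
$$

Define

$$
W(t,x)=\int_0^1\delta^{\varepsilon-1}\big(E_\delta(\delta+t,x)+E_\delta(\delta-t,x)\big)\,d\delta .
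$$

This function is even, nonnegative and integrable. To check (3) and (4) we use the elementary relation

$$
\int_0^1\delta^{p-1}e^{-\delta|k|}\,d\delta\sim\langle k\rangle^{-p}\qquad(p>0). \tag{7}
$$

First,

$$
\widetilde E_\delta(\tau,k)=e^{-\delta|k|}\int_0^\infty e^{-(1+i\tau)t}\,\frac{\sin(t|k|)}{|k|}\,dt=\frac{e^{-\delta|k|}}{(1+i\tau)^2+|k|^2}.
$$

If $|\tau|\le c|k|$, the real part of the denominator is $1-\tau^2+|k|^2\ge(1-c^2)\langle k\rangle^2$. The Fourier transform of $E_\delta(\delta\pm t,x)$ has modulus $|\widetilde E_\delta(\pm\tau,k)|$. So (7) with $p=\varepsilon$ gives (3).

Next let $G=\int e^{-it|D|}F(t)\,dt$. By (7) with $p=1+\varepsilon=2\sigma$,

$$
\|G\|^2_{H^{-\sigma}}\sim\int_0^1\delta^\varepsilon\big(e^{-\delta|D|}G,G\big)_{L^2}\,d\delta
=\int_0^1\delta^\varepsilon\iint K_\delta(z-z')F(z')\overline{F(z)}\,dz\,dz'\,d\delta .
$$

Here $|t-t'|\le1$ on the support of the integrand, so (6) gives (4). $\square$

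**Lemma 4** (interaction of two densities). *Let $n=e^{ict|D|}f$ and $u=e^{it|D|}g$, with $\widehat f,\widehat g\in C_c^\infty(\mathbb R^3)$. Then*

$$
Q:=\int_{\mathbb R^4}e^{-|t|}\,\big(W*|n|^2\big)\,|u|^2\,dz\lesssim\|f\|_{L^2}^2\|g\|_{L^2}^2 .
$$

*Proof.* We have

$$
|n(t,x)|^2=(2\pi)^{-6}\iint e^{i(t\tau+x\cdot k)}\,\widehat f(\xi+k)\overline{\widehat f(\xi)}\,d\xi\,dk,\qquad\tau=c\big(|\xi+k|-|\xi|\big).
$$

Convolution with $W$ multiplies the integrand by $\widetilde W(\tau,k)$. The triangle inequality gives $|\tau|\le c|k|$, so (3) applies. By Plancherel's theorem,

$$
\int e^{ix\cdot k}|u(t,x)|^2\,dx=(2\pi)^{-3}\int e^{-it(|\eta+k|-|\eta|)}\,\widehat g(\eta)\overline{\widehat g(\eta+k)}\,d\eta .
$$

Put

$$
\Phi=|\eta+k|-|\eta|-c\big(|\xi+k|-|\xi|\big).
$$

Since $\int e^{-|t|-it\Phi}\,dt=2\langle\Phi\rangle^{-2}$, Fubini's theorem yields

$$
Q\lesssim\iiint\frac{|\widehat f(\xi)\widehat g(\eta)|\;|\widehat f(\xi+k)\widehat g(\eta+k)|}{\langle k\rangle^{2+\varepsilon}\langle\Phi\rangle^2}\,dk\,d\xi\,d\eta .
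$$

The substitution $(\xi,\eta,k)\mapsto(\xi+k,\eta+k,-k)$ exchanges the two factors of the numerator. It sends $\Phi$ to $-\Phi$, so it preserves the denominator. Hence, by Cauchy–Schwarz,

$$
Q\lesssim\iint|\widehat f(\xi)|^2|\widehat g(\eta)|^2J(\xi,\eta)\,d\xi\,d\eta,\qquad
J(\xi,\eta)=\int_{\mathbb R^3}\frac{dk}{\langle k\rangle^{2+\varepsilon}\langle\Phi\rangle^2}.
$$

It remains to bound $J$ uniformly. We may assume $\rho:=|\eta|>0$. Use polar coordinates $\eta+k=r\omega$, and let $\alpha$ be the angle between $\omega$ and $\eta$. For fixed $\omega$, the function

$$
\Phi=r-c\,|r\omega+\xi-\eta|+\text{const}
$$

is Lipschitz in $r$, with $\partial_r\Phi\ge1-c$ almost everywhere. Therefore

$$
\int_0^\infty\langle\Phi\rangle^{-2}\,dr\le\frac\pi{1-c}. \tag{8}
$$

Also $r^2\le2|k|^2+2\rho^2$ and $|k|=|r\omega-\eta|\ge\rho\sin\alpha$, so

$$
\frac{r^2}{\langle k\rangle^{2+\varepsilon}}\le2+\frac{2\rho^2}{\langle\rho\sin\alpha\rangle^{2+\varepsilon}} . \tag{9}
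$$

The right side of (9) does not depend on $r$, and it is invariant under $\alpha\mapsto\pi-\alpha$. Combining (8) and (9), and using $\sin\alpha\sim\alpha$ on $[0,\frac\pi2]$, we get

$$
J\lesssim1+\int_0^{\pi/2}\frac{\rho^2\alpha\,d\alpha}{\langle\rho\alpha\rangle^{2+\varepsilon}}
\le1+\int_0^\infty\frac{y\,dy}{\langle y\rangle^{2+\varepsilon}}=1+\frac1\varepsilon .\qquad\square
$$

*Proof of Theorem 2.* Since $|e^{-iat|D|}f|=|e^{iat|D|}\bar f|$, we may take all three signs to be $+$. By density and Fatou's lemma we may assume $\widehat f,\widehat g\in C^\infty_c$.

Let $n,u$ be as in Lemma 4 and let $v=e^{it|D|}h$. Put $F=\mathbf 1_\Omega\,|nu|\,v/|v|$, with $F=0$ where $v=0$. Then $F\in L^2$, and

$$
\int_\Omega|nuv|\,dz=\int v\overline F\,dz=\Big(h,\int e^{-it|D|}F(t)\,dt\Big)_{L^2}.
$$

By (4),

$$
\Big(\int_\Omega|nuv|\,dz\Big)^2\lesssim\|h\|_{H^\sigma}^2\iint_{\Omega\times\Omega}W(z-z')\,|n(z)u(z)n(z')u(z')|\,dz\,dz'.
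$$

Now pair each factor $n$ with the factor $u$ at the other point:

$$
2\,|n(z)u(z)n(z')u(z')|\le|n(z')|^2|u(z)|^2+|n(z)|^2|u(z')|^2 .
$$

Since $W$ is even and nonnegative, the double integral is at most $\int_\Omega(W*|n|^2)|u|^2\,dz\le eQ$. Lemma 4 completes the proof. $\square$

## 3. The bilinear estimates

Let $a_0\in\{c,-c\}$ and $a_1,a_2\in\{1,-1\}$. For nonnegative $\phi_0,\phi_1,\phi_2$ in the unit ball of $L^2(\mathbb R^4)$, define

$$
I(\sigma,\beta)=\int_\Gamma\frac1{\langle\xi_2\rangle^{\sigma}}\prod_{j=0}^2\frac{\phi_j(\tau_j,\xi_j)}{\langle\tau_j+a_j|\xi_j|\rangle^\beta},
\qquad\Gamma=\Big\{\sum_{j=0}^2(\tau_j,\xi_j)=0\Big\},
$$

where $\Gamma$ carries the measure $d\tau_1\,d\xi_1\,d\tau_2\,d\xi_2$.

**Lemma 5.** *For each $\sigma\in(\frac12,1]$ there is $\beta\in(0,\frac12)$ such that $I(\sigma,\beta)\lesssim1$, uniformly in $\phi_0,\phi_1,\phi_2$.*

*Proof.* By monotone convergence we may take the $\phi_j$ bounded and compactly supported. By Plancherel's theorem, the bound $I(p,q)\lesssim1$ then follows from

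$$
\|w_0w_1w_2\|_{L^1(\mathbb R^4)}\lesssim\|w_0\|_{X^{0,q}_{a_0}}\|w_1\|_{X^{0,q}_{a_1}}\|w_2\|_{X^{p,q}_{a_2}}. \tag{10}
$$

We prove (10) for two choices of $(p,q)$ and then apply Hölder's inequality. Recall that $\|w\|_{X^{r,q}_a}\sim\|e^{iat|D|}w\|_{H^q_tH^r_x}$.

*(i) Estimate (10) holds for $(p,q)=(2,\frac14)$.* Sobolev embedding in time gives $X^{r,1/4}_a\subset L^3_tH^r_x$. Now use $H^2_x\subset L^\infty_x$ and Hölder's inequality.

*(ii) Estimate (10) holds for $p=q\in(\frac12,1]$.* Each $w\in X_a^{r,q}$ is a superposition of modulated free waves:

$$
w(t)=\int e^{it\lambda}\,e^{-iat|D|}w^\lambda\,d\lambda,\qquad\widehat{w^\lambda}(\xi)=\tfrac1{2\pi}\,\widetilde w(\lambda-a|\xi|,\xi).
$$

Since $q>\frac12$, Cauchy–Schwarz gives $\int\|w^\lambda\|_{H^r}\,d\lambda\lesssim\|w\|_{X^{r,q}_a}$. Theorem 2 and Minkowski's inequality therefore give (10) with $\Omega$ in place of $\mathbb R^4$. By translation invariance the same bound holds on every slab $[l,l+1]\times\mathbb R^3$.

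Fix $\psi\in C_c^\infty(\mathbb R)$ with $\psi=1$ on $[0,1]$. We have

$$
\sum_{l\in\mathbb Z}\|\psi(t-l)w\|^2_{X^{r,q}_a}\lesssim\|w\|^2_{X^{r,q}_a}\qquad(0\le q\le1). \tag{11}
$$

Indeed, the corresponding inequality in $H^q_tH^r_x$ is immediate for $q=0$ and $q=1$, and follows in between by interpolation. Apply the bound on the $l$-th slab to the functions $\psi(t-l)w_j$, and sum over $l$ using Cauchy–Schwarz and (11). This proves (ii).

*(iii) Conclusion.* Write $\sigma=\frac12+2\theta$, so that $0<\theta\le\frac14$. Put $p=\frac12+\frac\theta8$ and $\beta=\frac12-\frac\theta8$. Then

$$
(1-\theta)p+2\theta\le\sigma,\qquad(1-\theta)p+\tfrac14\theta\le\beta .
$$

The integral $I$ is nonincreasing in both exponents. Hölder's inequality on $\Gamma$ thus gives

$$
I(\sigma,\beta)\le I(p,p)^{1-\theta}\,I(2,\tfrac14)^\theta\lesssim1.\qquad\square
$$

**Proposition 6.** *For each $s>-\frac12$ there is $\beta\in(0,\frac12)$ such that, with all signs independent,*

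$$
\|nu\|_{X^{s,-\beta}_{\pm1}}\lesssim\|n\|_{X^{s,\beta}_{\pm c}}\|u\|_{X^{s+1,\beta}_{\pm1}}, \tag{12}
$$

$$
\|uv\|_{X^{s+1,-\beta}_{\pm c}}\lesssim\|u\|_{X^{s+1,\beta}_{\pm1}}\|v\|_{X^{s+1,\beta}_{\pm1}}. \tag{13}
$$

The products have their usual meaning, because multiplication maps $L^2_tH^{-1/2}_x\times L^2_tH^{1/2}_x$ continuously into $L^1_tH^{-2}_x$. In particular it suffices to consider Schwartz functions.

*Proof.* Let $\sigma=\min(s+1,1)$, and take $\beta$ from Lemma 5. On $\Gamma$ write

$$
N_j=\langle\xi_j\rangle,\qquad m=\min(N_1,N_2),\qquad M=\max(N_1,N_2).
$$

We have $m^{-\sigma}\le N_1^{-\sigma}+N_2^{-\sigma}$, and the indices $1$ and $2$ may be exchanged in Lemma 5. So that lemma remains true with $m^{-\sigma}$ in place of $\langle\xi_2\rangle^{-\sigma}$.

Under the pairing $\int ww'\,dz$, the dual of $X^{r,q}_a$ is $X^{-r,-q}_{-a}$. Thus (12) and (13) follow, respectively, from the pointwise bounds

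$$
\frac{N_2^s}{N_0^sN_1^{s+1}}\lesssim m^{-\sigma},\qquad\Big(\frac{N_0}{N_1N_2}\Big)^{s+1}\lesssim m^{-\sigma}\qquad\text{on }\Gamma. \tag{14}
$$

The second bound holds because $N_0\le2M$ and $N_1N_2=mM$. If $s\ge0$, the first holds because $N_2\le2N_0N_1$, so that its left side is at most $2^sN_1^{-1}$. If $-\frac12<s<0$, then

$$
\frac{N_2^s}{N_0^sN_1^{s+1}}=\Big(\frac{N_0}{mM}\Big)^{-s}N_1^{-(2s+1)}\lesssim m^{s}\,m^{-(2s+1)}=m^{-\sigma}.\qquad\square
$$

## 4. Proof of Theorem 1

Take $\beta$ from Proposition 6. Fix $b\in(\frac12,1-\beta)$, and put $\kappa=1-b-\beta>0$.

We use the standard linear estimate in $X^{r,b}$ spaces [5, Lemma 2.1]; see also [13, §2.6]. Let $r\in\mathbb R$, $|a|\le1$ and $0<T\le1$. For $0<\beta<\frac12<b<1-\beta$, the solution of $(i\partial_t-a\langle D\rangle)w=G$ satisfies

$$
\|w\|_{C([0,T];H^r)}\lesssim\|w\|_{X^{r,b}_a[0,T]}\lesssim\|w(0)\|_{H^r}+T^{1-b-\beta}\|G\|_{X^{r,-\beta}_a[0,T]}, \tag{15}
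$$

with constants independent of $T$. The weight naturally attached to this equation is $\langle\tau+a\langle\xi\rangle\rangle$. It is equivalent to ours because $0\le\langle\xi\rangle-|\xi|\le1$.

**Existence and Lipschitz dependence.** Write $U=(u_+,u_-,n_+,n_-)$. Let $\mathcal H^s=(H^{s+1})^2\times(H^s)^2$ be the data space, and let $Z^s_T$ be the product of the four solution spaces in Theorem 1. Given $U_0\in\mathcal H^s$, let $\mathcal TU$ solve the linear equations obtained by evaluating the right sides of (2) at $U$, with data $U_0$.

Since $b>\beta$, estimates (12) and (13) control the quadratic terms in (2). Here we use that complex conjugation maps $X^{r,b}_a$ isometrically onto $X^{r,b}_{-a}$. The linear term is controlled by the inclusions $X^{s,b}_a\subset L^2_tH^s_x\subset X^{s,-\beta}_{a'}$, which hold for all $a,a'$. Applying these bounds to extensions from $[0,T]$ and using (15), we obtain $\|\mathcal T0\|_{Z^s_T}\le C\|U_0\|_{\mathcal H^s}$ and

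$$
\|\mathcal TU-\mathcal TV\|_{Z_T^s}\le CT^\kappa\big(1+\|U\|_{Z^s_T}+\|V\|_{Z^s_T}\big)\|U-V\|_{Z^s_T}. \tag{16}
$$

Suppose $\|U_0\|_{\mathcal H^s}\le R$, and choose $T\le1$ with $CT^\kappa(1+4CR)\le\frac12$. Then $\mathcal T$ is a contraction of the closed ball of radius $2CR$ in $Z^s_T$. Its fixed point solves (2), and lies in $C([0,T];\mathcal H^s)$ by (15). For two data $U_0,V_0$ of norm at most $R$, the same estimates give

$$
\|U-V\|_{Z^s_T}\le2C\|U_0-V_0\|_{\mathcal H^s}.
$$

**Uniqueness.** Let $U,V\in Z^s_T$ be any two solutions with the same data. Choose $T'\in(0,T]$ so that

$$
C(T')^\kappa\big(1+\|U\|_{Z^s_T}+\|V\|_{Z^s_T}\big)<1 .
$$

Restriction to a subinterval does not increase norms, so (16) gives $U=V$ on $[0,T']$. Repeating the argument on successive intervals of length at most $T'$ gives $U=V$ on $[0,T]$.

**Persistence of regularity.** Let $U_0\in\mathcal H^{s'}$ with $s'>s$. The $X^{r,b}_a$ norms depend only on the modulus of the Fourier transform, and

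$$
\langle\xi+\eta\rangle^{s'-s}\lesssim\langle\xi\rangle^{s'-s}+\langle\eta\rangle^{s'-s}.
$$

So (12), (13) and (15) also give, for $T'\le T$,

$$
\|\mathcal TV\|_{Z^{s'}_{T'}}\lesssim\|U_0\|_{\mathcal H^{s'}}+(T')^\kappa\big(1+\|V\|_{Z^s_{T'}}\big)\|V\|_{Z^{s'}_{T'}} .
$$

Hence the iterates $\mathcal T^j0$ stay bounded in $Z^{s'}_{T'}$, for a time $T'$ that depends on the data only through $\|U_0\|_{\mathcal H^s}$. Their limit $U$ therefore lies in $Z^{s'}_{T'}$. Since $\|U(t)\|_{\mathcal H^s}$ is bounded on $[0,T]$, finitely many such steps show that $U\in C([0,T];\mathcal H^{s'})$. This completes the proof of Theorem 1. $\square$

We finally return to the original variables.

**Corollary 7.** *Let $0<c<1$ and $s>-\frac12$. For real data in $H^{s+1}\times H^s\times H^s\times H^{s-1}$, and with $b$ and $T$ as above, system (1) has a unique solution with*

$$
u\in X^{s+1,b}_{1}[0,T]+X^{s+1,b}_{-1}[0,T],\qquad n\in X^{s,b}_{c}[0,T]+X^{s,b}_{-c}[0,T].
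$$

*It is real, and $(u,\partial_tu,n,\partial_tn)\in C([0,T];H^{s+1}\times H^s\times H^s\times H^{s-1})$.*

*Proof.* Let $U$ solve (2) with the corresponding data. Adding the $+$ and $-$ equations gives

$$
2i\partial_tu=\langle D\rangle(u_+-u_-),\qquad 2i\partial_tn=c\langle D\rangle(n_+-n_-).
$$

This proves the continuity statement, and subtracting the equations then gives (1). The quadruple $(\bar u_-,\bar u_+,\bar n_-,\bar n_+)$ solves (2) with the same data as $U$. By uniqueness it equals $U$, so $u$ and $n$ are real.

Conversely, let $(u,n)$ solve (1) in the stated class. Then the associated functions $u_\pm,n_\pm$ solve (2). The signs in Proposition 6 are independent, so the right sides of (2) lie in $X^{s+1,-\beta}_{\pm1}[0,T]$ and $X^{s,-\beta}_{\pm c}[0,T]$ respectively. By (15), $(u_+,u_-,n_+,n_-)\in Z^s_T$, and the uniqueness in Theorem 1 applies. $\square$
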